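# Lévy Statistics and Exact Exponents for the Link Overlap of the Migdal–Kadanoff Ising Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the large-size behaviour of the link overlap of the Ising spin glass in the Migdal–Kadanoff approximation, for every dimension $d\ge3$ and every temperature below $T_c$. The rescaled overlap has totally asymmetric semistable limit laws of index $(d+\theta)/(d-1)$, where $\theta$ is the stiffness exponent. The single-sample distributions have limits that remain random. Asymmetry and sample dependence of the shape, previously regarded as finite-size effects, are therefore asymptotic properties of the droplet phase. We also prove the predicted exponents for the standard deviation and for the response to a coupling between the replicas. For the standard deviation and for attractive coupling we obtain the exact amplitudes.

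## I. INTRODUCTION

The link overlap is one of the main quantities used to decide between replica-symmetry breaking (RSB) and the droplet picture [1] of spin glasses. A broad, asymmetric and sample-dependent distribution, or a singular response to a coupling between replicas, has been read as a sign of RSB [2]. Its size dependence on the cubic lattice remains a subject of numerical work [3].

Drossel, Bokil, Moore and Bray [4] examined these tests in the Migdal–Kadanoff approximation (MKA), which is exact on a hierarchical lattice. From scaling arguments and numerical data they predicted that the standard deviation decays as $L^{-\omega}$, and that a replica coupling $\epsilon$ shifts the mean by an amount of order $|\epsilon|^{\lambda_\pm}$, with

$$\omega=1+\frac\theta2,\qquad \lambda_+=\frac{1+\theta}{d-1},\qquad \lambda_-=\frac1{d-1-\theta}.$$

The response exponents also appear in [5], and four dimensions are treated in [6]. The asymmetric shapes and sample-to-sample variations found in [4] were attributed there to finite size.

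Rigorous work on this lattice has concentrated on the existence of order. Collet and Eckmann [7] proved it for very many branches. Pei [8] recently proved it for the three-dimensional lattice, with a computer-assisted extension to temperatures close to the estimated $T_c$. To our knowledge, none of the three exponents has been proved, and the limiting shape of the distribution has not been identified.

Here we prove all three exponents throughout the ordered phase and find the shape. The result corrects part of the picture in [4]. The distribution shrinks, but its asymmetry and sample dependence survive rescaling, and its skewness diverges. Its bulk is also narrower, by a power of $L$, than its standard deviation. The mechanism is the rare thermally active droplets of [1]. Their independence is an assumption in toy models such as that of [9], whereas we derive it from the Hamiltonian.

The paper is organized as follows. Section II defines the model and collects some estimates. Section III treats the distribution of the link overlap, and Section IV treats two coupled replicas. Section V supplies the required facts about the growth of the effective coupling. Section VI discusses the results.

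## II. DEFINITIONS

Fix $d\ge3$ and put $b=2^{d-1}$. A *block* of level 0 is a bond. Two blocks of level $k$ in series are the *halves* of a *branch* of level $k$. A block of level $k+1$ consists of $b$ such branches in parallel and is called their *parent*. The lattice is a block of level $n$ with free end spins. It has size $L=2^n$ and $N=(2b)^n=L^d$ bonds.

For a bond $e=\langle ij\rangle$, let $s_e$ and $t_e$ be the products of its two spins in the first and second replica. The Hamiltonian is

$$\beta H=-\sum_eJ_e(s_e+t_e)-\epsilon Q,\qquad Q=\sum_es_et_e, \tag{1}$$

and the link overlap is $Q/N$. The variables $TJ_e$ are independent, with a fixed symmetric unimodal density such as the Gaussian. Brackets denote the thermal average at $\epsilon=0$, while $\mathbb P$ and $\mathbb E$ include the disorder. Positive constants $c,C$ may depend on $T$, $d$ and the density. We write $\sim$ for a ratio tending to one, and $\asymp$ for a ratio bounded above and below.

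Tracing out the interior of a block of level $k$ leaves an effective coupling $K^{(k)}$ between its ends. Parallel couplings add. Couplings in series combine as $g(x,y)=\operatorname{artanh}(\tanh x\tanh y)$, which differs by at most $\frac12\ln2$ from

$$x\wedge y=\operatorname{sgn}(xy)\min(|x|,|y|).$$

Let $T_c$ be the supremum of the temperatures at which $|K^{(k)}|\to\infty$ in probability. The following auxiliary statement is proved in Section V.

**Proposition.** *We have $T_c>0$. There are a number $\Lambda=2^\theta\in(1,\sqrt{b/2})$ and a positive continuous density $f_*$, depending only on $d$, with the following properties for all $T<T_c$. The block and branch couplings are symmetric and unimodal. For some $a>0$, the variable $K^{(k)}/\Lambda^k$ converges in law to the density $f(x)=f_*(x/a)/a$. Finally,*

$$\sup_y\mathbb P(|K^{(k)}-y|\le x)\le C(1+x)\Lambda^{-k}. \tag{2}$$

Branch couplings also satisfy (2), because they are unimodal and $|g(x,y)|\ge|x\wedge y|-1$. From now on $T<T_c$. We put

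$$\alpha=\frac{d+\theta}{d-1},\qquad\text{so that}\qquad b^\alpha=2b\Lambda,\quad 1<\alpha<2 .$$

The *state* of a block is the product of its end spins. The Gibbs measure can be sampled from the top down. The whole lattice has state $\operatorname{sgn}(K^{(n)}+\zeta)$. If a parent has state $s$, the halves of one of its branches, with couplings $K_1,K_2$, have states

$$s_1=\operatorname{sgn}(K_1+sK_2+\zeta),\qquad s_2=ss_1 . \tag{3}$$

Each noise $\zeta$ has distribution function $\frac12(1+\tanh x)$. The noises are independent for different branches, for the top, and for the two replicas. The *data* of a block or branch are the couplings and noises that it contains.

Let $Q_k(s,t)$ be the sum of $s_et_e$ over a block of level $k$ with states $s,t$. Reversing $s$ reverses exactly one half in every branch, and hence exactly $b^k$ bonds. Thus

$$|Q_k(s,t)-Q_k(s',t')|\le4b^k . \tag{4}$$

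Setting all noises to zero gives the *frozen* states $\hat s$. Under this rule the stronger half, which has the larger $|K|$, takes the sign of its own coupling. Only the weaker half depends on the parent.

The *gap* of a branch is $\Delta=\big||K_1|-|K_2|\big|$. The branch is *active* if one of its two noises has modulus at least $\Delta$. An inactive branch follows the frozen rule. The gap of the top is $|K^{(n)}|$, and the top is counted as level $n$.

We need three estimates. The use of gaps along a chain of ancestors goes back to [7,8].

**(a)** Given the data of either half of a branch of level $k$, Eq. (2) gives $\Delta\le x$ with probability at most $C(1+x)\Lambda^{-k}$. The branch is therefore active with conditional probability at most $C\Lambda^{-k}$. The same bounds hold for the top, given one of its branches.

**(b)** Of two different branches, one has a half that is disjoint from the other branch. So branches of levels $k$ and $k'$ are both active with probability at most $C\Lambda^{-k-k'}$. The same bound applies to bounded gaps, and to a branch together with the top. Also, given the data of a branch of level $k$, its parent is in the frozen state in both replicas except with probability $C\Lambda^{-k}$. This follows by summing (a) over its ancestors.

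**(c)** Call a function of the data of a block *additive* if it has the form $X=\sum_{i=1}^bX_i$, with the same function evaluated on each branch. Then $X^2\le b\sum X_i^2$ and $\mathbb EX^2\ge b\,\mathbb EX_1^2$. If an event $A$ has probability at most $\rho$ given the data of any one branch, it follows that

$$\mathbb E[X^2\mathbf 1_A]\le b\rho\,\mathbb EX^2 . \tag{5}$$

For small $\delta$ and $k\ge k_0$, the event $|K^{(k)}|\le\delta\Lambda^k$ satisfies this condition with $\rho=1/(2b)$. The other half of the branch containing the block is independent of it, and has coupling below $\delta\Lambda^k$ in modulus with probability at least $c$. Hence there is $\gamma<1$ such that, for $k\ge k_0$,

$$\mathbb E[X^2\mathbf 1_{\rm weaker}]\le\gamma\,\mathbb EX^2,\qquad \mathbb P(\text{weaker}\mid\text{one branch})\le\gamma . \tag{6}$$

We can iterate the second inequality. Given the data of a branch, the frozen state of its parent can be computed inside the block $r$ levels above that parent, except with probability $\gamma^r$.

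## III. THE LIMIT DISTRIBUTION OF THE LINK OVERLAP

In this section $\epsilon=0$. The amplitudes involve the effective area of a domain wall,

$$w_k=\mathbb E\sum_e\big(\partial K^{(k)}/\partial J_e\big)^2,\qquad w=\lim_{k\to\infty} b^{-k}w_k,$$

and the density of droplet energies,

$$\kappa_r=\int f(x)^2\,\mathbb P(|Z_r|>|x|)\,dx,\qquad\kappa=\lim_{r\to\infty}\kappa_r .$$

Here $Z_0=\Sigma$ and $Z_r=\Sigma+\Lambda(Y\wedge Z_{r-1})$ in law, with independent variables on the right. The variable $Y$ has density $f$, and $\Sigma$ is a sum of $b-1$ independent copies of $Y\wedge Y'$. We show below that $w$ and $\kappa$ exist and are positive. Finally, put $p(E)=\frac12\operatorname{sech}^2E$, so that $\int p=1$.

**Theorem 1.** *Let $T<T_c$.*

*(i) The standard deviation of $Q/N$ under $\mathbb P$ satisfies*

$$\Delta q\sim AL^{-1-\theta/2},\qquad A^2=w^2\Big[4f(0)+8\sum_{r\ge0}\kappa_r(2\Lambda/b)^{r+1}\Big]. \tag{7}$$

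*(ii) Choose the integer $m$ so that $\tau_n=\frac\kappa2Nb^{-\alpha m}\in[1,b^\alpha)$, and put $X_n=(Q-\mathbb EQ)/(4wb^m)$. Along any sequence with $\tau_n\to\tau$, the variable $X_n$ converges in law to*

$$X=-\sum_{j\in\mathbb Z}b^j\big(P_j-\tau b^{-\alpha j}\big), \tag{8}$$

*where the $P_j$ are independent Poisson variables with means $\tau b^{-\alpha j}$.*

*(iii) Let $\Pi_j$ be independent Poisson processes on $\mathbb R$ with intensities $\tau b^{-\alpha j}dE$. Realize $P_j$ by keeping each $E\in\Pi_j$ independently with probability $p(E)$ and counting the points kept. The thermal law of $X_n$ in a single sample converges in distribution, as a random probability measure, to the conditional law of $X$ given $(\Pi_j)$.*

*(iv) For large $L$, the skewness of $Q$ is at most $-cL^{\theta/2}$.*

The law (8) is semistable, and depends on $n$ through a phase $\tau$, as in the St Petersburg game [10]. It has infinite variance, while $\mathbb Ee^{yX}<\infty$ for all $y>0$. It is therefore not symmetric about any point.

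The conditional variance in (iii) is

$$\sum_jb^{2j}\sum_{E\in\Pi_j}p(E)\,(1-p(E)).$$

It is almost surely finite, since $\sum_jb^{-\alpha j}\int\min(1,b^{2j}p)\,dE<\infty$, and it is not constant. Single-sample distributions thus remain different even after each is centred at its own mean.

By (ii), the bulk of the distribution of $Q/N$ has width $b^m/N\asymp L^{-d(1+\theta)/(d+\theta)}$. This is $o(\Delta q)$, because $\theta<d-2$. The standard deviation is controlled by rare samples.

We now prove the theorem.

**The area of a wall.** By the chain rule, $S=\sum_e(\partial K/\partial J_e)^2$ obeys

$$S=\sum_{\rm branches}(D_1^2S_1+D_2^2S_2),\qquad D_i=\partial g/\partial K_i .$$

Direct differentiation gives $|D_1|+|D_2|\le1$ and $0\le1-D_1^2-D_2^2\le\operatorname{sech}^2\Delta$. In particular $w_k\le b^k$.

Start this linear recursion at level $l$ from any function of the block with values in $[0,1]$. Let $\mu_i$ and $\sigma_i$ be the mean and standard deviation of $b^{-i}S$ after $i$ steps. Writing each $S_1,S_2$ as its mean plus a fluctuation, and using (a), we obtain

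$$\sigma_{i+1}\le\sqrt{2/b}\,\sigma_i+C\Lambda^{-(l+i)/2},\qquad|\mu_{i+1}-\mu_i|\le2\sigma_i+C\Lambda^{-(l+i)} .$$

Thus $\mu_i$ converges, and $|\mu_\infty-\mu_0|\le C(\sigma_0+\Lambda^{-l/2})$ with $C$ independent of $l$. The case $l=0$ proves that $w$ exists.

For positivity, take $l$ large and start from $\min(1,S/\delta)$. Since $S>0$ almost surely, a small $\delta$ makes $\mu_0$ close to 1 and $\sigma_0$ close to 0. Then $\mu_\infty\ge\frac12$, and monotonicity of the recursion gives $w\ge\delta b^{-l}/2$.

**The density of droplets.** For a branch of level $k$ put $E=K_1+\hat sK_2$, where $\hat s$ is the frozen state of its parent, and let $r=n-k-1$. For continuous $\phi$ with $|\phi(E)|\le Ce^{-|E|}$, we claim that

$$\Lambda^k\,\mathbb E\phi(E)\to\kappa_r\!\int\!\phi,\qquad\Lambda^n\,\mathbb E\phi(K^{(n)})\to f(0)\!\int\!\phi . \tag{9}$$

The first limit is taken at fixed $r$. If $r$ also tends to infinity, it holds with $\kappa$ in place of $\kappa_r$.

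By (a) and (b), replacing $\hat s$ by the thermal state changes the expectation by $O(\Lambda^{-2k})$. Given the couplings, the thermal state is distributed as $\operatorname{sgn}(g(K_1,K_2)+Z+\zeta)$. Here $Z$ is the coupling that the rest of the lattice transmits between the ends of the branch, and it is independent of the branch.

This $Z$ is the sum of the other $b-1$ branch couplings and a symmetric term $g(K',Z')$. In that term $K'$ belongs to the block in series with the parent, and $Z'$ is the same quantity one level higher. The term is absent when $r=0$. Hence $Z/\Lambda^k\to Z_r$ in law.

Condition on $K_1=x\Lambda^k$ and fix a sign $s$. Monotone densities converge along with their distribution functions, so the density of $K_2$ near $-sK_1$ is $\Lambda^{-k}(f(x)+o(1))$, locally uniformly in $x\ne0$. When $K_1+sK_2$ is bounded we have $g(K_1,K_2)=-s|K_1|+O(1)$. The parent then has state $s$ with limiting probability $\mathbb P(sZ_r>|x|)$. Summing over $s$ and integrating over $x$ gives the first limit, with (2) providing domination.

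For the second limit, condition on all branches but one. The same argument gives the convolution of the limiting densities at zero, which is $f(0)$.

By (c), increasing $r$ changes $\Lambda^k\mathbb E\phi(E)$ by at most $C\gamma^r$, uniformly in $k\ge k_0$. This proves that $\kappa$ exists and that the joint limit holds. Also $\kappa>0$, because $\mathbb P(|Z_r|>x)\ge\frac12\mathbb P(|\Sigma|>x)$.

**An expansion in droplets.** Let $B_k$ count the branches of level $k$ at which (3) gives different results in the two replicas, when the parent is put in its frozen state in both. Given the couplings, these events are independent, with probabilities $p(E)$. Let $\chi$ indicate that the two top states differ. We show that

$$Q-\mathbb EQ=-4\sum_{k<n}w_k(B_k-\mathbb EB_k)-2w_n(\chi-\mathbb E\chi)+\mathcal E,\qquad\|\mathcal E\|_2\le C(b/\Lambda)^n, \tag{10}$$

and that

$$\mathbb EB_k+\operatorname{Var}B_k\le CNb^{-\alpha k}. \tag{11}$$

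Write a function of the data and states of a block as $F=F^0+sF^1+tF^2+stF^3$. For additive $F$ define

$$\|F\|=\operatorname{sd}F^0+\frac{\|F^1\|_2+\|F^2\|_2+\operatorname{sd}F^3}{1-\sqrt\gamma},$$

where sd is the standard deviation. This seminorm vanishes on nonrandom combinations of $1$ and $st$. We write $\equiv$ for equality up to such combinations.

Let $\mathcal TF$ be the sum of $F$ over the $2b$ halves in a parent, with their states given by (3). Let $\hat{\mathcal T}F$ be the same sum with the frozen rule. Denote the stronger and weaker halves of a branch by "str" and "wk", and let $\eta=\operatorname{sgn}K_{\rm str}$. The branch contributes to the four components of $\hat{\mathcal T}F$ the terms

$$F^0_{\rm str}+F^0_{\rm wk}+\eta(F^1+F^2)_{\rm str}+F^3_{\rm str},\qquad\eta F^1_{\rm wk},\qquad\eta F^2_{\rm wk},\qquad F^3_{\rm wk}.$$

The two middle terms have mean zero, since $\eta$ is symmetric and independent of the data of the weaker half. For additive $X$ we have $\mathbb EX_{\rm str}^2\le2\mathbb EX^2$, and (6) gives $\mathbb EX_{\rm wk}^2\le2\gamma\mathbb EX^2$. The branches are independent, so

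$$\|\hat{\mathcal T}F\|\le\sqrt{2b}\,\|F\|\qquad(k\ge k_0). \tag{12}$$

The finitely many lower levels cost only a constant factor.

We have $\mathbb EQ_k^3=w_k$, because $\partial K/\partial J_e$ is half the difference between the thermal means of $s_e$ in the two states. Put $u_k=\mathbb EQ_k^0$ and $F_k=Q_k-u_k-w_kst$.

Equation (3) gives $\mathcal T(st)=b(1+st)-4\Omega_k$. Here $\Omega_k(s,t)$ vanishes if $s\ne t$, and otherwise counts the branches of the parent with $s_1\ne t_1$. Since $Q_{k+1}=\mathcal TQ_k$,

$$F_{k+1}\equiv\hat{\mathcal T}F_k+(\mathcal T-\hat{\mathcal T})F_k-4w_k\Omega_k . \tag{13}$$

The last two terms receive contributions only from active branches. Conditioning on the half on which $F_k$ is evaluated and using (a), we find

$$\|(\mathcal T-\hat{\mathcal T})F_k\|\le C\Lambda^{-k/2}\|F_k\|,\qquad\|\Omega_k\|\le C\Lambda^{-k/2}.$$

Since $\sum_k\Lambda^{-k/2}<\infty$ and $b/\sqrt\Lambda>\sqrt{2b}$, Eqs. (12) and (13) give

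$$\|F_k\|\le Cb^k\Lambda^{-k/2}. \tag{14}$$

The middle term of (13) therefore has seminorm at most $C(b/\Lambda)^k$. The operator $\hat{\mathcal T}$ respects $\equiv$, so iteration yields

$$F_n\equiv-4\sum_{k<n}w_k\hat{\mathcal T}^{\,n-1-k}\Omega_k+\text{remainder}.$$

The remainder has seminorm at most $C\sum_k(2b)^{(n-k)/2}(b/\Lambda)^k\le C(b/\Lambda)^n$, because $\Lambda<\sqrt{b/2}$.

Now $Q=u_n+w_n(1-2\chi)+F_n(s,t)$, where $s,t$ are the top states. By (5) and (14), replacing $(s,t)$ with $(\hat s,\hat s)$ costs at most $C(b/\Lambda)^n$ in $L^2$. At $(\hat s,\hat s)$, the function $\hat{\mathcal T}^{\,n-1-k}\Omega_k$ equals $B_k$. This proves (10). The variance bound in (11) follows from (12), and the bound on the mean from (a).

**Proof of (i).** By (11), the levels $k<n-r$ contribute to (10) a standard deviation of at most $Cb^n\Lambda^{-n/2}(2\Lambda/b)^{r/2}$.

For fixed $r$, the remaining terms involve a bounded number of indicators. Their covariances are $O(\Lambda^{-2n})$ by (b), so their variances add to leading order. There are $\frac12(2b)^{n-k}$ branches of level $k$, and (9) gives

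$$\mathbb EB_k\sim\tfrac12(2b)^{n-k}\kappa_{n-k-1}\Lambda^{-k},\qquad\mathbb E\chi\sim f(0)\Lambda^{-n}.$$

Letting $n\to\infty$ and then $r\to\infty$ proves (7).

**Proof of (ii) and (iii).** We have $b^m\asymp b^n\Lambda^{-n/\alpha}$, so $\mathcal E$ and $w_n\chi$ are $o(b^m)$ in $L^1$. By (11), the levels below $m-r$ contribute $O(b^{-(1-\alpha/2)r})$ to $X_n$ in $L^2$. The levels above $m+r$ contribute $O(b^{-(\alpha-1)r})$ in $L^1$. Among the remaining levels, the branches with $|E|>M$ contribute an amount that tends to zero in $L^1$ as $M\to\infty$, uniformly in $n$.

It remains to study the point process of pairs $(k-m,E)$ with $|k-m|\le r$ and $|E|\le M$. Compute the frozen states separately inside each block of level $l=m+r+1+r'$. By (a) and (c), this changes the point process with probability at most $C(r,M)\gamma^{r'}$.

The modified process is a superposition of $(2b)^{n-l}\asymp\Lambda^m$ independent copies of one process. By (b), each copy has two or more points with probability $O(\Lambda^{-2m})$. By (9), the superposition converges to a Poisson process whose intensity at $j=k-m$ is $\tau b^{-\alpha j}(\kappa_{l-k-1}/\kappa)\,dE$. Letting $r'\to\infty$ identifies the limit of the original process as the restriction of $(\Pi_j)$.

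Given the couplings, the truncated sum consists of independent Bernoulli variables with parameters $p(E)$. Their weights are $-w_k/(wb^m)$, which tend to $-b^{j}$. The conditional law thus depends continuously on the finite point configuration, and the centring converges by (9).

An $L^1$ error bounds the expected bounded-Lipschitz distance between the conditional laws. The same truncation bounds hold for $X$. Removing the truncations proves (iii), and averaging over the disorder proves (ii).

**Proof of (iv).** Put $W=(Q-\mathbb EQ)/b^n$. By (4), $Q_{k+1}(+,+)$ differs by $O(b^k)$ from the sum of $Q_k(+,+)$ over its halves. At each level these differences are independent for different blocks. Hoeffding's inequality and $\sum_k(2b)^{(n-k)/2}b^k\le Cb^n$ show that every moment of $W$ is bounded uniformly in $n$.

In (10), drop the negative terms $-4w_kB_k$ with $k\ge m$, and use (11) for what remains. This gives

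$$W\le-2b^{-n}w_n\chi+\Xi,\qquad\Xi\ge0,\qquad\mathbb E\Xi^2\le C\Lambda^{-2n/\alpha}.$$

Since $2/\alpha>1$, Chebyshev's inequality gives $\mathbb P(W\le-w)\ge c\Lambda^{-n}$. Hölder's inequality, applied with a high moment of $W$, gives $\mathbb EW_+^3=o(\Lambda^{-n})$. Hence $\mathbb EW^3\le-c\Lambda^{-n}$, whereas $\mathbb EW^2\asymp\Lambda^{-n}$ by (i). ∎

## IV. THE LINK OVERLAP OF TWO WEAKLY COUPLED REPLICAS

Let $\psi(\epsilon)=\lim N^{-1}\mathbb E\ln\langle e^{\epsilon Q}\rangle$. The limit exists because, by (4), joining $2b$ blocks of level $k$ changes the sum of their logarithms by $O(|\epsilon|b^k)$. The same argument shows that $q(0)=\lim\mathbb EQ/N$ exists.

Let $q(\epsilon)$ be any limit point, as $n\to\infty$, of the mean link overlap for the Hamiltonian (1). It lies between the one-sided derivatives of the convex function $\psi$. For $x>0$ define

$$\Psi(x)=x-\tfrac12\arccos^2(e^{-x}),\qquad\Psi'(x)=1-\frac{\arccos(e^{-x})}{\sqrt{e^{2x}-1}} .$$

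**Theorem 2.** *Let $T<T_c$. As $\epsilon\downarrow0$,*

$$q(\epsilon)-q(0)\sim2w\kappa\sum_{j\in\mathbb Z}(2\Lambda)^{-j}\,\Psi'(4w\epsilon b^j). \tag{15}$$

*The right side is $\epsilon^{\lambda_+}$ times a positive continuous periodic function of $\log_b\epsilon$. As $\epsilon\uparrow0$,*

$$q(0)-q(\epsilon)\asymp|\epsilon|^{\lambda_-}. \tag{16}$$

**A sum over levels.** For a block put $V(s,t)=\ln\langle e^{\epsilon Q_k(s,t)}\rangle$. For a branch put

$$U=V_1(s_1,t_1)+V_2(s_2,t_2),\qquad\Gamma(s,t)=\ln\langle e^U\rangle-\langle U\rangle\ge0 .$$

The averages are over (3), with the parent in states $s,t$. The function $V$ of the parent is the sum of $\langle U\rangle+\Gamma$ over its branches. Iterating gives, for any block,

$$V(s,t)=\epsilon\langle Q_k(s,t)\rangle+\sum_{v}\langle\Gamma_v\rangle, \tag{17}$$

where $v$ runs over all branches inside the block. Let $\Gamma_{k,n}$ be the mean of $\Gamma$ for a branch of level $k$ in the uncoupled lattice of level $n$. The top states contribute only $O(|\epsilon|b^n)$ in addition, so

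$$\psi(\epsilon)-\epsilon q(0)=\lim_{n\to\infty}\frac12\sum_{k<n}(2b)^{-k}\,\Gamma_{k,n}. \tag{18}$$

Write $y=|\epsilon|b^k$. By (4), $U$ differs by at most $8y$ from the value $\hat U$ given by the frozen rule. It differs with thermal probability at most $2e^{-2\Delta}$. Therefore $\Gamma\le16y$ always, $\Gamma\le Cy^2e^{-2\Delta}$ when $y\le1$, and

$$\Gamma\le\ln(1+2e^{8y-2\Delta})+16ye^{-2\Delta}.$$

By (a), the mean of $\ln(1+2e^{x-2\Delta})$ is at most $C(1+x^2)\Lambda^{-k}$ for $x\ge0$, even conditionally on one half. Hence

$$\mathbb E\max_{s,t}\Gamma\le C\min(\Lambda^{-k}y^2,\;y). \tag{19}$$

Inserting this into (17), and using (14) and $b>2\Lambda$, we obtain

$$V(s,t)=\epsilon(u_k+w_kst)+\mathcal R(s,t),\qquad\mathbb E\max|\mathcal R|\le C(\Lambda^{-k}y^2+\Lambda^{-k/2}y). \tag{20}$$

**Repulsive coupling.** With the bound (19), the terms of (18) increase geometrically up to $y\asymp\Lambda^k$ and decrease geometrically thereafter. Thus $\psi(\epsilon)-\epsilon q(0)\le C|\epsilon|^{1+\lambda_-}$.

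For the lower bound it suffices to keep one term. Take the largest $k$ with $y\le\delta\Lambda^k$, where $\delta$ is a small constant. Put $\bar y=|\epsilon|w_k\asymp y$, which diverges as $\epsilon\to0$. Consider the event

$$Z>2\Lambda^k,\qquad0\le K_1\le\Lambda^k,\qquad|K_1+K_2|\le\bar y/2,$$

with $Z$ as in the proof of (9). Its probability is at least $c\bar y\Lambda^{-k}$, uniformly in $n>k$. This follows from the independence of $Z$ and the branch, the positivity of $f$, and unimodality.

By (20) and Markov's inequality, a half has $\max|\mathcal R|>\bar y/10$ with probability at most $C(\delta+\Lambda^{-k/2})$. Conditioning on that half and applying (2) to the other, we see that such halves remove probability at most $C(\delta+\Lambda^{-k/2})\bar y\Lambda^{-k}$ from our event. For small $\delta$ and $|\epsilon|$, at least half of the lower bound remains.

On the remaining event the parent has states $(+,+)$ with thermal probability at least $\frac12$. Up to a constant, $U$ then lies within $\bar y/5$ of $4\bar y\,\mathbf 1_{s_1\ne t_1}$. The probability $p$ of $s_1\ne t_1$ satisfies $\frac12e^{-\bar y}\le p\le\frac12$. Consequently

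$$\Gamma(+,+)\ge4\bar y+\ln p-4\bar yp-\tfrac25\bar y\ge\tfrac12\bar y$$

for large $\bar y$. Thus $\Gamma_{k,n}\ge c\Lambda^{-k}y^2$, and $\psi(\epsilon)-\epsilon q(0)\asymp|\epsilon|^{1+\lambda_-}$.

A nonnegative convex function $\varphi$ with $\varphi(0)=0$ has one-sided derivatives between $\varphi(x)/x$ and $\varphi(2x)/x$. This proves (16).

**Attractive coupling.** Here we must improve (19) for $y\ge1$. Write

$$V(s,t)=V^0+h(s+t)+\tilde\epsilon st .$$

For $\epsilon>0$, the function $e^{\epsilon Q}$ is a positive semidefinite kernel in the two replica configurations, being a product of such kernels. The Cauchy–Schwarz inequality gives $2V(+,-)\le V(+,+)+V(-,-)$, that is, $\tilde\epsilon\ge0$.

Put $\tilde K=K+h$. Tracing over the middle spins shows that a branch contributes

$$g_z(\tilde K_1,\tilde K_2)=\frac14\ln\frac{\cosh2(\tilde K_1+\tilde K_2)+z}{\cosh2(\tilde K_1-\tilde K_2)+z},\qquad z=e^{-2(\tilde\epsilon_1+\tilde\epsilon_2)}\in(0,1],$$

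to the $\tilde K$ of its parent. We have $g_1=g$, $|g_z-g|\le\frac14\ln2$ and $|\partial_1g_z|+|\partial_2g_z|\le1$. The contribution of the branch to $h$ therefore has modulus at most $\max(|h_1|,|h_2|)+\frac14\ln2$. It has mean zero, since it changes sign when the couplings at one end of the branch are reversed. Hence

$$\|h^{(k+1)}\|_2\le\sqrt{2b}\,\|h^{(k)}\|_2+C .$$

Define $k_*$ by $1\le\epsilon b^{k_*}<b$. By (4) we have $|h^{(k_*)}|\le b$. Thus $\mathbb E(h^{(k)})^2\le C(2b)^{k-k_*}$ for $k\ge k_*$.

If the parent has $s=t$, the frozen rule maximizes the terms in $\tilde\epsilon$. Then $U-\hat U\le8\max|h_i|$, and

$$\Gamma(s,s)\le\sum_{i=1,2}\ln(1+2e^{8|h_i|-2\Delta})+16ye^{-2\Delta}.$$

We average the $i$th term conditionally on the $i$th half. The case $s\ne t$ has conditional probability at most $C\Lambda^{-k}$ by (b), and there $\Gamma\le16y$. Altogether,

$$\Gamma_{k,n}\le C\Lambda^{-k}\big[y+(2b)^{k-k_*}\big]\qquad(k\ge k_*).$$

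The term $k=k_*+j$ of (18) is therefore at most $C\epsilon^\alpha\Lambda^{-j}$ for $j\ge0$. By (19), it is at most $C\epsilon^\alpha b^{(2-\alpha)j}$ for $j<0$. Both bounds are summable, so it suffices to evaluate each term at fixed $j$.

At fixed $j$ the quantity $y$ is bounded, and (20) gives $\mathbb E\max|\mathcal R|\to0$. The derivatives of $\Gamma$ with respect to the four values of $U$ are differences between tilted and untilted probabilities, and so are $O(e^{-2\Delta})$. By (a), dropping $\mathcal R$ changes $\Gamma_{k,n}$ by $o(\Lambda^{-k})$. By (b), we may also put the parent in its frozen state.

With $x=4\epsilon w_k$, the function $\Gamma$ then becomes

$$\ln\frac{\cosh2E+e^{-x}}{\cosh2E+1}+x\,p(E).$$

Its integral over $E$ is $\Psi(x)$. To check this, set $e^{-x}=\cos\vartheta$, differentiate the logarithm with respect to $\vartheta$, and use $\int dE/(\cosh2E+\cos\vartheta)=\vartheta/\sin\vartheta$. Equations (9) and (18) now give

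$$\psi(\epsilon)-\epsilon q(0)\sim\Phi(\epsilon)=\frac\kappa2\sum_{j\in\mathbb Z}b^{-\alpha j}\,\Psi(4w\epsilon b^j).$$

The function $\Phi$ is continuously differentiable and obeys $\Phi(b\epsilon)=b^\alpha\Phi(\epsilon)$. The convex functions $b^{\alpha i}[\psi(\epsilon b^{-i})-\epsilon b^{-i}q(0)]$ thus converge to $\Phi$ as $i\to\infty$. Their one-sided derivatives converge to $\Phi'$, locally uniformly on $(0,\infty)$. This proves (15), with $\lambda_+=\alpha-1$. ∎

## V. THE GROWTH OF THE EFFECTIVE COUPLING

We now prove the Proposition. Preservation of unimodality, monotonicity of the recursion and the constant $302/315$ below are found in [8]; we include short derivations. The convergence argument adapts the sub- and supersolutions used by Fife and McLeod [11] for travelling fronts.

Describe a symmetric law by its tail $G(x)=\mathbb P(|K|>x)$. The law is unimodal exactly when $G$ is convex, or equivalently when it is a mixture of uniform laws on intervals $[-z,z]$, $z\ge0$. These laws are closed under convolution [12]. Let $R$ be the zero-temperature recursion, which gives the law of $\sum_{i=1}^bK_i\wedge K_i'$. The tail of $K\wedge K'$ is $G^2$, so $R$ preserves unimodality.

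The same is true at positive temperature. It suffices to take $|K_i|$ uniform on $[0,z_i]$. The variables $-\ln\tanh|K_i|$ add in series, and have densities $1/(2z_i\sinh u)$ for $u>u_i=-\ln\tanh z_i$. In terms of $u=-\ln\tanh|g|$, the density of $|g|$ is therefore

$$\frac1{2z_1z_2}\int_{u_1}^{u-u_2}[\coth v+\coth(u-v)]\,dv$$

for $u>u_1+u_2$, and zero otherwise. This increases with $u$, and so decreases with $|g|$.

**Comparison of two laws.** Let $G,\tilde G$ be unimodal, with branch laws $\nu,\tilde\nu$. Then

$$\nu^{*b}-\tilde\nu^{*b}=(\nu-\tilde\nu)*\mathcal H,\qquad \mathcal H=\sum_{i=0}^{b-1}\nu^{*i}*\tilde\nu^{*(b-1-i)}.$$

Write $\mathcal H$ as a mixture of uniform laws with mixing measure $\pi$, of total mass $b$. The difference of two symmetric distribution functions is odd, which gives

$$RG(x)-R\tilde G(x)=\int\frac{\pi(dz)}{2z}\int_{|x-z|}^{x+z}(G^2-\tilde G^2)(v)\,dv . \tag{21}$$

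For $z=0$ the inner average means evaluation at $x$.

Thus $R$ preserves the ordering of tails, which is Birnbaum's peakedness theorem [13]. So does the positive-temperature recursion, since $|g|$ increases with $|K_1|$ and $|K_2|$. In particular, $|K^{(k)}|\to\infty$ in probability for every $T<T_c$.

**A fixed point.** The map $R$ preserves symmetric log-concave laws. Indeed, the branch density $-G'(|x|)G(|x|)$ is log-concave, and convolution preserves this property.

Normalize such a law by $-G'(0)=1$, and put $I(u)=-G'(G^{-1}(u))$. Since $I'$ is minus the logarithmic derivative of the density, these laws correspond to the concave nondecreasing functions with $u\le I(u)\le1$ on $(0,1]$. The inverse relation is $G^{-1}(u)=\int_u^1dv/I(v)$.

This set of functions is convex and compact in $L^1$, and convergence in it is equivalent to weak convergence of the laws. The map $R$ followed by normalization is continuous. Schauder's theorem gives a log-concave $G_*$ with $RG_*(x)=G_*(x/\Lambda)$. Let $f_*$ be its density.

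Second moments give $\Lambda^2\int xG_*=b\int xG_*^2$. For a uniform law, $\int xG^2=\frac12\int xG$. By Jensen's inequality, the left side is strictly smaller for every other unimodal law. Hence $\Lambda\le\sqrt{b/2}$. A bounded support would force $\Lambda=b$. So $f_*$ is positive and continuous everywhere, and $\Lambda<\sqrt{b/2}$.

Next, $G_*\ge(1-x)_+$. Applying $R$ and comparing slopes at zero shows that $1/\Lambda$ is at most twice the central density of a sum of $2b$ uniform variables on $[-\frac12,\frac12]$. For eight terms that density is $151/315$, and further terms cannot increase it. Thus $\Lambda\ge315/302>1$.

**Stability.** Write $G_a(x)=G_*(x/a)$. Suppose that $G$ is unimodal and $|G-G_*|\le\eta\le1$. In (21) we then have

$$|G^2-G_*^2|\le\eta(2G_*+\eta),$$

$$\mathcal H([-x,x])\le2b\,(1-G_*(x)+\eta),\qquad \mathcal H(|z|>x/2)\le b^2\,(G_*(x/2b)+\eta).$$

It follows that

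$$|RG-G_\Lambda|(x)\le C\eta\,\big[\min\{1-G_*(x),\,G_*(x/2b)\}+\eta\big].$$

For small $\eta$, this is at most $\eta/(2\Lambda)$ outside a fixed compact subset of $(0,\infty)$. On that subset $f_*$ is bounded below, so the error can be absorbed by a change of scale $e^{\pm C\eta}$.

Apply this to $\max(G,G_*)$ and to $(G_*-\eta)_+$, both of which are convex. Monotonicity and scaling give, for every unimodal $G$ and small $\eta$,

$$G\le G_a+\eta\ \Longrightarrow\ RG\le G_{a\Lambda e^{C\eta}}+\frac\eta{2\Lambda},$$

$$G\ge G_a-\eta\ \Longrightarrow\ RG\ge G_{a\Lambda e^{-C\eta}}-\frac\eta{2\Lambda}.$$

At positive temperature the new coupling differs from its zero-temperature value by at most $\frac b2\ln2$. This adds at most $C/a$ to each error.

Let $G^{(k)}$ be the tail of $K^{(k)}$, and suppose that $\rho=\eta+1/a$ is small enough. Induction on $j$ gives

$$\begin{aligned}
G^{(k)}\le G_a+\eta\ &\Longrightarrow\ G^{(k+j)}\le G_{a\Lambda^je^{C\rho}}+C\rho\Lambda^{-j},\\
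G^{(k)}\ge G_a-\eta\ &\Longrightarrow\ G^{(k+j)}\ge G_{a\Lambda^je^{-C\rho}}-C\rho\Lambda^{-j}.
\end{aligned} \tag{22}$$

The first hypothesis holds at any level if $a$ is large enough. The second holds at level 0 for small $T$, which proves $T_c>0$. For every $T<T_c$ it holds at some level, because $|K^{(k)}|\to\infty$. The lower bound in (22), together with unimodality, then proves (2).

**Convergence.** Let $a$ be the infimum of those $a'$ for which

$$\limsup_{k\to\infty}\,\sup_x\,[G^{(k)}(\Lambda^kx)-G_{a'}(x)]\le0 .$$

By (22), $0<a<\infty$, and $a$ itself has this property. The bounds (22) also show that the rescaled tails are precompact in the uniform norm. Any limit point $G$ satisfies $G\le G_a$.

Suppose that $G\ne G_a$. The branch density of $G_a$ is strictly decreasing on $(0,\infty)$, and so are its convolution powers. The kernel in (21) is therefore strictly positive, and $RG(\Lambda x)<G_a(x)$ for all $x>0$. Since $xf_*(x)\to0$ at zero and at infinity, we have

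$$RG(\Lambda x)\le G_{ae^{-\delta}}(x)+o(\delta)\qquad(\delta\downarrow0),$$

uniformly in $x$.

The left side is the limit of the rescaled tails one level above the chosen subsequence. Applying (22) at a sufficiently high such level gives $a\le ae^{-\delta+o(\delta)}$, a contradiction. Hence $G=G_a$, and the Proposition is proved. ∎

## VI. CONCLUSION

We have proved the exponents $\omega$, $\lambda_+$ and $\lambda_-$ of [4] for the whole spin-glass phase of the MKA, in every dimension $d\ge3$. The same two constants $w$ and $\kappa$ fix the limit distribution of the link overlap and its response to an attractive coupling. For repulsive coupling we have obtained the exponent but not the amplitude.

The asymmetric, sample-dependent shape of the distribution is permanent, although the overlap concentrates at a single value. With the estimate $\theta\simeq0.24$ quoted in [4] for $d=3$, the Lévy index is about $1.62$. The bulk of the distribution narrows as $L^{-1.15}$, the standard deviation narrows as $L^{-1.12}$, and the negative skewness grows at least as fast as $L^{0.12}$. This strengthens the main warning of [4]: these features cannot by themselves establish RSB, even if they persist to arbitrarily large sizes.

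Our proofs apply only to hierarchical lattices. If the droplet picture holds on the cubic lattice with surface dimension $d_s$, the same counting suggests Lévy fluctuations of index $(d+\theta)/d_s$, provided that this index is below 2. That extension is a conjecture. It could be tested by measuring quantiles and skewness alongside the variance.
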